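\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib,fleqn]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}
\title{Dipole-radiation versus X-ray tests of parametrically deformed black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational-wave bounds on parametrized black hole metrics assume that the deformation changes the orbit of a binary, but not the way it radiates. We here derive the radiation instead. We allow any local theory of the metric, massless scalars and Abelian vectors with positive kinetic terms, arbitrary higher-derivative interactions and minimally coupled matter. We first show that, for any spin, the angle-averaged $r^{-2}$ and $r^{-3}$ deformations are fixed by the charges of the black hole. For the Rezzolla-Zhidenko parameter $a_1$ used in current tests, this gives $24a_1=|q|^2$, where $q$ is the scalar charge per unit mass, whatever the interactions. We then obtain the leading phase correction for a binary with a separate deformation for each body, which enters three post-Newtonian orders below the one used so far. The published dipole bound from GW230529, with a pulsar-based limit on the charge of its neutron star, gives $0\le a_1\lesssim1.6\times10^{-4}$ for its primary. Within this class of theories, the bound is about two orders of magnitude tighter than the best gravitational-wave and X-ray constraints, and forty times tighter than the forecast for ATHENA. It weakens by only a factor of three when the other two leading deformation parameters are also free.
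\end{abstract}

\maketitle

\section{Introduction}

The geometry outside a black hole (BH) can now be probed with X-rays from accretion disks and with gravitational waves (GWs) from inspiraling binaries. To compare the two without committing to a theory, one deforms the Kerr metric of general relativity (GR) by a few parameters, as proposed by Johannsen~\cite{Johannsen} and by Rezzolla and Zhidenko (RZ)~\cite{RZ}, and asks which observation constrains them better.

C\'ardenas-Avenda\~no, Nampalliwar and Yunes~\cite{CNY} made this comparison for the RZ parameter $a_1$, which multiplies an $r^{-3}$ term in $g_{tt}$. They found a correction to the GW phase at second post-Newtonian (2PN) order, and inferred $a_1=-0.038^{+0.075}_{-0.076}$ from the first LIGO-Virgo catalog. Their method has since been applied to other metrics and to more events~\cite{Carson,Psaltis,Shashank,Das24,Das26a,Das26b,Das26c}. The tightest of these results combines 17 binaries~\cite{Das26b} and corresponds to $|a_1|<0.033$ at 99.7\% credibility. The best X-ray bounds are of similar size~\cite{Tripathi,Das26c}.

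These inspiral tests rest on two assumptions. Both BHs are given the same deformation, and the binary is taken to radiate as in GR. Reference~\cite{CNY} noted that a theory could modify the radiation at a lower, equal or higher PN order than the orbit, and that in the first case its bound would be too weak. A metric alone does not seem to say which case occurs.

In this work we show that it does, for a wide class of local, Lorentz-invariant theories. The reason is that higher-derivative interactions decay too quickly to source the first three orders of the far field, even if they dominate at the horizon. These orders can only be deformed by the energy of long-range fields, and the charges of those fields radiate.

Our main results are the following. If a stationary BH has no $r^{-2}$ deformation in $g_{tt}$, as in Ref.~\cite{CNY}, then
\begin{equation}
24\,a_1=|q|^2,
\label{eq:introsum}
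\end{equation}
where $q$ is its vector of scalar charges per unit mass. No coupling constant appears, and the spin is arbitrary. Two bodies with deformations $a_1^{(1)}$ and $a_1^{(2)}$ then have a $-1$PN phase coefficient that obeys
\begin{equation}
-\delta\varphi_{-2}\ge\frac57\left(\sqrt{a_1^{(1)}}-\sqrt{a_1^{(2)}}\right)^2 .
\label{eq:introphase}
\end{equation}
Published limits on $\delta\varphi_{-2}$ therefore bound the metric. Table~\ref{tab:bounds} compares the outcome with earlier constraints and forecasts.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Data & Effect measured & Constraint & Level\\
\hline
GWTC-1, five events~\cite{CNY} & 2PN phase & $-0.11<a_1<0.04$ & 90\%\\
GW230627, Bardeen metric~\cite{Das26c} & 2PN phase & $0<a_1<0.09$ & 90\%\\
GWTC-4, 17 events, Johannsen metric~\cite{Das26b} & 2PN to 4PN phase & $|a_1|<0.033$ & 99.7\%\\
GX 339--4, Johannsen metric~\cite{Tripathi} & X-ray spectrum & $-0.003<a_1<0.04$ & $3\sigma$\\
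GRS 1915+105, asymptotically safe metric (quoted in~\cite{Das26c}) & X-ray spectrum & $0<a_1<0.013$ & 90\%\\
\hline
ATHENA forecast~\cite{CNY} & X-ray spectrum & $|a_1|<0.007$ & 90\%\\
Design-sensitivity LIGO forecast~\cite{CNY} & 2PN phase & $|a_1|<0.003$ & 90\%\\
\hline
GW200115, this work & $-1$PN phase & $0\le a_1\lesssim2\times10^{-3}$ & 90\%\\
GW230529, this work & $-1$PN phase & $0\le a_1\lesssim1.6\times10^{-4}$ & 90\%\\
\hline
\end{tabular}
\caption{\label{tab:bounds}Constraints on the $r^{-3}$ deformation of $g_{tt}$, converted to $a_1$ as explained in Sec.~\ref{sec:metric}. The earlier GW entries assume that radiation is emitted as in GR. The last two rows assume instead the class of theories of Sec.~\ref{sec:metric}, and a neutron star charge $s_{\rm NS}\le0.01$.}
\end{table*}

Several ingredients are known. Equation~\eqref{eq:introsum} can be read off from particular spherical solutions~\cite{JNW,DEF,YunesStein}. The dipole flux and its phase are classic results~\cite{Eardley,DEF,Will94}, and they have been used to bound charges and couplings in individual theories~\cite{Yagi12,Barausse,Khalil,Sanger}. The fast decay of higher-derivative terms was used in Ref.~\cite{Cano22} to define multipole moments, and our derivation adapts the level-surface equations of Israel~\cite{Israel}. What is new, to our knowledge, is that the relation between deformation and charge holds throughout the class and for any spin, so that parametrized metrics have a calculable leading radiation reaction. We do not reanalyze any data, and we do not tighten the bound for a metric that radiates exactly as in GR. The gain comes from replacing that assumption with the existence of an underlying field theory.

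Section~\ref{sec:metric} defines the deformations and the class of theories. Section~\ref{sec:sum} relates the deformations to the charges. Sections~\ref{sec:gw} and~\ref{sec:xray} work out the consequences for GW and X-ray observations, and Sec.~\ref{sec:conc} concludes. We set $G=c=1$ throughout.

\section{Parametrically Deformed \\ Black Holes}
\label{sec:metric}

In this section, we define the deformation parameters in a way that also applies to spinning BHs, and we state our assumptions about the theory.

The RZ line element is
\begin{equation}
ds^2=-N^2dt^2+\frac{B^2}{N^2}dr^2+r^2(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2).
\end{equation}
Let $M>0$ be the mass and $y\equiv M/r$. With the horizon at $r=2M$, no $1/r$ term in $B$, and the continued fractions cut at lowest order,
\begin{align}
N^2&=(1-2y)(1+4a_0y^2+8a_1y^3),\nonumber\\
B&=1+4b_1y^2 .
\label{eq:RZ}
\end{align}
Reference~\cite{CNY} sets $a_0=b_1=0$. Circular geodesics do not depend on $B$, so its GW bound applies equally for any $b_1$.

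A general stationary metric can be written as
\begin{equation}
ds^2=-N^2(dt+w_idx^i)^2+h_{ij}dx^idx^j .
\end{equation}
We take the BH to be isolated, in the usual sense~\cite{BeigSimon} that there are mass-centered coordinates, with $\rho=|\mathbf x|$, in which
\begin{align}
N&=1-M/\rho+\kappa M^2/\rho^2+\Ord(\rho^{-3}),\nonumber\\
h_{ij}&=(1+2M/\rho)\delta_{ij}+\Ord(\rho^{-2}),\nonumber\\
w_i&=\Ord(\rho^{-2}).
\label{eq:falloff}
\end{align}
Here $\kappa$ is a constant. Every remainder in this paper is assumed to gain one power of $1/\rho$ with each derivative. The spin and all higher multipoles are left free.

Far from the BH, the surfaces $S$ of constant $N$ are topological spheres. Let $4\pi r^2$ be the area of $S$ in the metric $h_{ij}$, let $H$ be its mean curvature, and let a bar denote an area average. We define $B$ by
\begin{equation}
\bar H=\frac{2N}{Br}.
\label{eq:Bdef}
\end{equation}
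In spherical symmetry, $r$ and $B$ reduce to their RZ counterparts. The expansions
\begin{align}
N^2&=1-2y+c_2y^2+c_3y^3+\dots,\nonumber\\
B&=1+d_2y^2+\dots
\label{eq:cdef}
\end{align}
then define three numbers that do not depend on coordinates. All three vanish for Kerr, as a special case of Sec.~\ref{sec:sum}. For Eq.~\eqref{eq:RZ},
\begin{equation}
c_2=4a_0,\quad c_3=8(a_1-a_0),\quad d_2=4b_1 .
\label{eq:dictRZ}
\end{equation}

For any metric with $c_2=0$ we write $a_1\equiv c_3/8$. This is the quantity that the 2PN test measures. Relative to Kerr, the Johannsen metric adds $(\epsilon_3-2\alpha_{13})y^3$ to $N^2$, multiplies $h_{rr}$ by $1-\alpha_{52}y^2$, and changes areas only at relative order $y^3$. It therefore has $c_2=0$ and
\begin{equation}
a_1=\frac{\epsilon_3-2\alpha_{13}}{8},\qquad d_2=-\frac{\alpha_{52}}{2}.
\label{eq:dictJ}
\end{equation}
The Bardeen metric with magnetic parameter $g$ has $a_1=3g^2/(8M^2)$, and the asymptotically safe metric of Ref.~\cite{Das26c} has $a_1=\tilde\omega/4$. The converted entries of Table~\ref{tab:bounds} follow from these relations and the published intervals.

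Let us now specify the theories. We make three assumptions.

(A1) The gravitational action is $(16\pi)^{-1}\!\int\!\sqrt{-g}\,\mathcal L\,d^4x$, with
\begin{align}
\mathcal L={}&R-2\gamma_{IJ}(\phi)\nabla_\mu\phi^I\nabla^\mu\phi^J-f_{ab}(\phi)F^a_{\mu\nu}F^{b\,\mu\nu}\nonumber\\
&-\theta_{ab}(\phi)F^a_{\mu\nu}{}^*\!F^{b\,\mu\nu}+\mathcal L_{\rm hd}.
\label{eq:action}
\end{align}
There are finitely many neutral scalars $\phi^I$, with no potential, and finitely many Abelian field strengths $F^a$. The matrices $\gamma_{IJ}$ and $f_{ab}$ are smooth and positive definite. The term $\mathcal L_{\rm hd}$ is any covariant polynomial in the Riemann tensor, $F^a$, $\nabla\phi^I$ and their covariant derivatives, with coefficients smooth in $\phi$. Each of its terms has at least three derivatives, where $F^a$ counts as one and the Riemann tensor as two. Heavy fields are understood to have been integrated out into $\mathcal L_{\rm hd}$.

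(A2) Ordinary matter couples minimally to $g_{\mu\nu}$, so that this is the metric seen by an accretion disk.

(A3) During the observed inspiral, each body lies in the far field of the other, where $\mathcal L_{\rm hd}$ is a small correction. In particular, there is no screening on the scale of the orbit.

Assumption (A3) is not needed in Sec.~\ref{sec:sum}, and nowhere do we require $\mathcal L_{\rm hd}$ to be small near the horizon. The class includes scalar-Gauss-Bonnet gravity, dynamical Chern-Simons gravity, Einstein-Maxwell-dilaton theory, and their extensions by further higher-curvature terms.

\section{Deformations and Charges}
\label{sec:sum}

In this section, we compute $c_2$, $c_3$ and $d_2$ for every theory that satisfies (A1).

We begin by defining the charges. We choose field variables such that $\phi\to0$ at infinity, where $\gamma_{IJ}=\delta_{IJ}$, $f_{ab}=\delta_{ab}$ and $\theta_{ab}=0$ (a constant $\theta_{ab}$ gives a total derivative). For an isolated body, each $F^a$ is a Coulomb field up to $\Ord(\rho^{-3})$, and
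\begin{equation}
\phi^I=-q^IM/\rho+\Ord(\rho^{-2}).
\end{equation}
We collect the conserved electric and magnetic charges, divided by $M$, in a vector $p=(p_e,p_m)$. The energy of the Coulomb fields is governed by the familiar BH potential~\cite{FGK},
\begin{equation}
\mathcal V(\phi)=(p_e-\theta p_m)^Tf^{-1}(p_e-\theta p_m)+p_m^Tfp_m ,
\end{equation}
for which $\mathcal V(0)=|p|^2$. Since $\mathcal V$ is quadratic in $p$, the quantity $\sigma\equiv q^I\partial_I\mathcal V(0)$ obeys
\begin{equation}
|\sigma|\le2\lambda|q||p|^2
\label{eq:sigma}
\end{equation}
for a constant $\lambda$ of the theory. For $f=e^{-2\lambda\phi}$, this constant is the dilaton coupling.

Outside matter, the metric field equation is
\begin{align}
G_{\mu\nu}={}&2\gamma_{IJ}\left(\nabla_\mu\phi^I\nabla_\nu\phi^J-\tfrac12g_{\mu\nu}\nabla_\alpha\phi^I\nabla^\alpha\phi^J\right)\nonumber\\
&+2f_{ab}\left(F^a_{\mu\alpha}F^b_\nu{}^\alpha-\tfrac14g_{\mu\nu}F^a_{\alpha\beta}F^{b\,\alpha\beta}\right)+X_{\mu\nu},
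\label{eq:Einstein}
\end{align}
where $X_{\mu\nu}$ comes from $\mathcal L_{\rm hd}$. Our first task is to bound $X_{\mu\nu}$. A term with $n$ derivatives that is a product of $j$ of the tensors $\nabla^{k+1}\phi$, $\nabla^kF$ and $\nabla^k{\rm Riem}$ is $\Ord(\rho^{-n-j})$.

Consider first $n=3$. Up to total derivatives, the only such terms in the action are of the form $F\nabla\phi\nabla\phi$ and $FFF$, possibly with duals. They contain no derivative of the metric, so they contribute to $X_{\mu\nu}$ with $j=3$, at $\Ord(\rho^{-6})$.

For $n\ge4$, every term is $\Ord(\rho^{-6})$ except those with $n=4$ and $j=1$, which are at worst $\Ord(\rho^{-5})$. Equation~\eqref{eq:Einstein} thus gives $R_{\mu\nu}=\Ord(\rho^{-4})$, and the same count in the scalar equations gives $\Box\phi^I=\Ord(\rho^{-4})$. The exceptional terms are two-index contractions of $\nabla\nabla{\rm Riem}$ or $\nabla^4\phi$, because $\nabla^3F$ has an odd number of indices. By the Bianchi identities, and up to commutators that have $j=2$, they are second derivatives of $R_{\mu\nu}$ or of $\Box\phi^I$. Hence
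\begin{equation}
X_{\mu\nu}=\Ord(\rho^{-6}).
\label{eq:X}
\end{equation}

The two-form whose flux is the electric charge is also corrected by $\mathcal L_{\rm hd}$. The corrections have either $n=j=2$ or $n\ge3$, and so they are $\Ord(\rho^{-4})$.

We next project Eq.~\eqref{eq:Einstein} on the surfaces $S$. Let $u=N^{-1}\partial_t$, and let $D$ be the connection of $h_{ij}$. The Ricci tensor of a stationary metric satisfies~\cite{Geroch}
\begin{align}
R_{uu}&=N^{-1}D^2N+\Ord(\rho^{-6}),\nonumber\\
R_{ij}&=R^{(h)}_{ij}-N^{-1}D_iD_jN+\Ord(\rho^{-6}),
\label{eq:Ricci}
\end{align}
where $i,j$ label directions orthogonal to $u$. The omitted terms are quadratic in $\partial_{[i}w_{j]}=\Ord(\rho^{-3})$, and they are the only explicit effect of frame dragging. Stationary scalars do not contribute to $R_{uu}$, so
\begin{equation}
D^2N=N\mathcal E+\Ord(r^{-6}),
\label{eq:Laplace}
\end{equation}
with $\mathcal E=f_{ab}(\mathbf E^a\!\cdot\mathbf E^b+\mathbf B^a\!\cdot\mathbf B^b)$ built from the fields measured by $u$.

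Let $W=|DN|$, and let $\nu$, $K$ and $\hat k$ be the unit normal, the Gaussian curvature and the trace-free extrinsic curvature of $S$. We combine Eq.~\eqref{eq:Ricci} with the Gauss equation and with $D^2N=\nu^i\nu^jD_iD_jN+HW$. This gives
\begin{equation}
K=\frac{H^2}{4}-\frac{|\hat k|^2}{2}+\frac{HW}{N}-G_{\nu\nu}+\Ord(r^{-6}),
\label{eq:Gauss}
\end{equation}
where, by Eqs.~\eqref{eq:Einstein} and~\eqref{eq:X},
\begin{equation}
G_{\nu\nu}=\frac{M^2(|q|^2-|p|^2)}{r^4}+\Ord(r^{-5}).
\end{equation}

We now average over $S$. Equation~\eqref{eq:falloff} shows that $\rho$ varies on $S$ only by $\Ord(r^{-1})$, and that
\begin{align}
H&=\bar H[1+\Ord(r^{-2})],\quad W=\bar W[1+\Ord(r^{-2})],\nonumber\\
\hat k&=\Ord(r^{-3}).
\end{align}
The fluctuations of $H$ and $W$ have zero mean. The average of a product or ratio of these quantities is therefore the product or ratio of their averages, with relative error $\Ord(r^{-4})$. This is why the spin and the quadrupole moment drop out.

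The same reasoning applies to $\mathcal E$. On $S$ we have $\phi=-qy+\Ord(y^2)$, while the tangential fields and the fluctuations of the normal fields are $\Ord(r^{-3})$. Gauss's law fixes the mean normal fields up to $\Ord(r^{-4})$. Thus
\begin{equation}
\bar{\mathcal E}=\frac{M^2\mathcal V(-qy)}{r^4}+\Ord(r^{-6})=\frac{M^2(|p|^2-\sigma y)}{r^4}+\Ord(r^{-6}).
\end{equation}

Three exact identities close the system. They are the first variation of area, the divergence theorem and the Gauss-Bonnet theorem:
\begin{align}
\frac{d(4\pi r^2)}{dN}&=\oint\frac HW\,dA,\nonumber\\
\frac{d}{dN}\oint W\,dA&=\oint\frac{D^2N}{W}\,dA,\qquad\bar K=\frac1{r^2}.
\end{align}
Define $\Phi\equiv r^2\bar W/M$, which tends to one at infinity. With Eq.~\eqref{eq:Bdef}, the first identity reads $dr/dN=Nr^2/(BM\Phi)$, to relative accuracy $\Ord(y^4)$. Inserting Eqs.~\eqref{eq:Laplace} and~\eqref{eq:Gauss} in the other two, we obtain
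\begin{align}
\frac{dN^2}{dy}&=-2B\Phi+\Ord(y^4),\label{eq:ode1}\\
\frac{d\Phi}{dy}&=-B(|p|^2-\sigma y)+\Ord(y^2),\label{eq:ode2}\\
1&=\frac{N^2}{B^2}+\frac{2y\Phi}{B}-(|q|^2-|p|^2)y^2+\Ord(y^3).\label{eq:ode3}
\end{align}

These equations can be solved by iteration. Both $B$ and $\Phi$ are $1+\Ord(y)$ by Eq.~\eqref{eq:falloff}. Equation~\eqref{eq:ode1} then gives $N^2=1-2y+\Ord(y^2)$, and Eq.~\eqref{eq:ode3} gives $B=1+\Ord(y^2)$. It follows from Eq.~\eqref{eq:ode2} that
\begin{equation}
\Phi=1-|p|^2y+\tfrac12\sigma y^2+\Ord(y^3),
\end{equation}
and from Eq.~\eqref{eq:ode1} that $N^2=1-2y+|p|^2y^2+\Ord(y^3)$. In Eq.~\eqref{eq:ode3} the terms in $|p|^2$ now cancel, leaving $B=1-|q|^2y^2/2+\Ord(y^3)$. One more use of Eq.~\eqref{eq:ode1} gives
\begin{equation}
\frac{dN^2}{dy}=-2+2|p|^2y+(|q|^2-\sigma)y^2+\Ord(y^3).
\end{equation}
We conclude that every isolated stationary body, in every theory of the class, has
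\begin{equation}
c_2=|p|^2,\quad c_3=\frac{|q|^2-\sigma}{3},\quad d_2=-\frac{|q|^2}{2}.
\label{eq:main}
\end{equation}
No horizon was used, so this holds for stars as well as BHs.

Known solutions provide checks. The scalar-Gauss-Bonnet BH of Ref.~\cite{YunesStein} has $|q|^2=\zeta$, where $\zeta$ is its dimensionless coupling. Its metric functions are $N^2=1-2y+\zeta y^3/3+\dots$ and $g^{rr}=1-2y+\zeta y^2+\dots$, as Eq.~\eqref{eq:main} requires. The dilatonic BH of Ref.~\cite{GHS} has $\lambda=1$ and $q=p^2/2$, so that $\sigma=4q^2$ and we predict $c_3=-q^2$. Its exact redshift factor is $N^2=1+2qy^2-2y(1+q^2y^2)^{1/2}$, which agrees.

The case used in observational tests is $c_2=0$. Positivity of $f_{ab}$ then forces $p=0$ and $\sigma=0$, and we arrive at
\begin{equation}
24\,a_1=|q|^2=-2d_2 .
\label{eq:sumrule}
\end{equation}
In particular, $a_1$ cannot be negative. It must also be accompanied by $b_1=-3a_1$ in the RZ metric, or by $\alpha_{52}=3(\epsilon_3-2\alpha_{13})$ in the Johannsen metric. A metric in which only $a_1$, only $\alpha_{13}$ or only $\epsilon_3$ is nonzero is therefore not a solution of any theory in the class. The smallest admissible RZ family has the same $g_{tt}$ as in Ref.~\cite{CNY}, with $b_1=-3a_1$.

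One may ask whether the charges could be avoided by starting the deformation at $r^{-4}$ or $r^{-5}$. For a static, spherical BH they cannot. Suppose that $q=p=0$. The magnetic field then vanishes, and Gauss's law gives $F=\Ord(r^{-4})$, which is the size of the correction to the flux. With $\phi=\Ord(r^{-2})$, the count used above gives $\Box\phi=\Ord(r^{-6})$. Integrating once with zero flux at infinity, we find $\phi=\Ord(r^{-4})$. Every term on the right of Eq.~\eqref{eq:Einstein} that contains $\phi$ or $F$ is now $\Ord(r^{-8})$, and Eq.~\eqref{eq:X} gives $R_{\mu\nu}=\Ord(r^{-6})$.

It remains to consider the terms built from the metric alone. At four derivatives, the action reduces to $R^2$, $R_{\mu\nu}R^{\mu\nu}$ and total derivatives. These contribute $\nabla\nabla R_{\mu\nu}$ and products of curvature with $R_{\mu\nu}$, which are $\Ord(r^{-8})$. At six or more derivatives, terms with $j\ge2$ are $\Ord(r^{-8})$, and terms with $j=1$ are again derivatives of $R_{\mu\nu}$. Hence $G_{\mu\nu}=\Ord(r^{-8})$, and two radial integrations give
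\begin{equation}
N^2=1-2y+\Ord(y^6),\qquad B=1+\Ord(y^6).
\label{eq:gap}
\end{equation}
The leading deformation of a spherical $N^2$ is thus a positive multiple of $y^2$, a positive multiple of $y^3$, or $\Ord(y^6)$. Only the last case, familiar from higher-curvature gravity~\cite{Endlich,Cano19}, is free of charges.

\section{Gravitational Wave Constraints}
\label{sec:gw}

In this section, we use Eq.~\eqref{eq:main} to find the leading correction to the inspiral phase, and we then compare it with published measurements.

Consider a quasi-circular binary with masses $m_1$ and $m_2$, total mass $m$, reduced mass $\mu=\eta m$, separation $\mathbf x$ and orbital frequency $\Omega$. We write $v=(m\Omega)^{1/3}$, and we work to leading PN order and to second order in the charges. By (A3), each body acts as a point source of the two-derivative theory, with the charges $q_A$ and $p_A$ that appear in its own far field~\cite{Eardley,DEF}.

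In the center-of-mass frame, the scalar and vector dipole moments are $\mu(q_1-q_2)\mathbf x$ and $\mu(p_1-p_2)\mathbf x$. With the normalization of Eq.~\eqref{eq:action}, a dipole $\mathbf d$ radiates $|\ddot{\mathbf d}|^2/3$ in a scalar field and $2|\ddot{\mathbf d}|^2/3$ in a vector field. Adding these to the quadrupole luminosity $(32/5)\mu^2|\mathbf x|^4\Omega^6$ gives
\begin{equation}
\dot E=-\frac{32}{5}\eta^2v^{10}\left[1+\frac{5}{96}\frac{\Delta^2}{v^2}+\dots\right],
\label{eq:flux}
\end{equation}
where
\begin{equation}
\Delta^2\equiv|q_1-q_2|^2+2|p_1-p_2|^2 .
\end{equation}
Changes to the binding energy, to Kepler's law and to the other multipoles enter at 0PN order or higher. So do the effects of spin.

Energy balance with $E=-\mu v^2/2$ gives
\begin{equation}
\dot\Omega=\frac{96\eta}{5m^2}v^{11}\left[1+\frac{5}{96}\frac{\Delta^2}{v^2}\right].
\end{equation}
In the stationary phase approximation, the Fourier phase obeys $d^2\Psi/d\Omega^2=2/\dot\Omega$ at the GW frequency $f=\Omega/\pi$. Two integrations yield, up to terms linear in $f$,
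\begin{equation}
\Psi=\frac{3}{128\eta v^5}\left[1+\frac{\delta\varphi_{-2}}{v^2}+\dots\right],\quad
\delta\varphi_{-2}=-\frac{5\Delta^2}{168}.
\label{eq:phase}
\end{equation}
This is the normalization of $\delta\varphi_{-2}$ used by the LIGO-Virgo-KAGRA Collaboration~\cite{LVK4}.

We can now eliminate the charges. The quantity $\Delta$ is a Euclidean distance between the vectors $(q_A,\sqrt2\,p_A)$. By Eq.~\eqref{eq:main}, the length $s$ of each vector is determined by the metric of that body alone:
\begin{equation}
s^2\equiv|q|^2+2|p|^2=2(c_2-d_2).
\label{eq:s}
\end{equation}
The triangle inequality then gives
\begin{equation}
\frac{5}{168}(s_1-s_2)^2\le-\delta\varphi_{-2}\le\frac{5}{168}(s_1+s_2)^2 .
\label{eq:ineq}
\end{equation}
When $c_2=0$ we have $s^2=24a_1$, and the first inequality becomes Eq.~\eqref{eq:introphase}. If the companion is undeformed, both inequalities are saturated. The parametrized post-Einsteinian correction $\beta(\pi\eta^{3/5}mf)^b$~\cite{ppE} is then
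\begin{equation}
b=-\frac73,\qquad\beta=-\frac{15}{896}\,\eta^{2/5}a_1 .
\label{eq:ppE}
\end{equation}

Equation~\eqref{eq:ppE} should be compared with $b=-1/3$ and $|\beta|=(75/8)\eta^{-4/5}|a_1|$, found in Ref.~\cite{CNY}. The ratio of the two phase corrections is $v^{-6}/560$, which is about 750 for a $5M_\odot$ binary at 20~Hz. Of the three cases distinguished in that reference, a deformation $a_1$ therefore belongs to the one in which radiation is modified first. The dipole cancels only if both bodies have the same charge vector. That can happen for two equally deformed BHs, so the useful systems are those in which the companion is known to be nearly undeformed.

A neutron star is such a companion. PSR J1738+0333 has a mass of $1.46M_\odot$ and orbits a $0.18M_\odot$ white dwarf every 8.5 hours, so that $v^2=1.4\times10^{-6}$. GR predicts a period derivative of $-27.7\times10^{-15}$, and the measured excess is $2.0^{+3.7}_{-3.6}\times10^{-15}$~\cite{Freire}. At three standard deviations, dipole emission is less than $0.32$ of the quadrupole luminosity. Equation~\eqref{eq:flux} then gives $\Delta\lesssim3\times10^{-3}$.

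Under (A2), a white dwarf can be charged only through its tiny curvature, and we neglect its charge. We adopt $s_{\rm NS}\le0.01$ for the neutron stars in the events below. This is three times the pulsar limit, to allow for differences in mass. It is an input of our analysis, and we display the dependence on it.

The event GW230529 had a primary of $2.5$--$4.5M_\odot$ and a secondary of $1.2$--$2.0M_\odot$~\cite{GW230529}. S\"anger \emph{et al.}~\cite{Sanger} found $|\delta\varphi_{-2}|\lesssim8\times10^{-5}$ at 90\% credibility. By Eq.~\eqref{eq:phase} this means $\Delta\lesssim0.052$, so the primary has $s\lesssim0.052+s_{\rm NS}$. If $a_0=0$, then
\begin{equation}
0\le a_1\lesssim\frac{(0.052+s_{\rm NS})^2}{24}\le1.6\times10^{-4}.
\label{eq:bound}
\end{equation}
The limit would be $1.1\times10^{-4}$ for an uncharged neutron star. It would still be $10^{-3}$ if $s_{\rm NS}$ were ten times larger than we have allowed.

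The primary of GW230529 is probably, but not certainly, a BH~\cite{GW230529,Markin}. The event GW200115, with a primary of about $6M_\odot$, gives a dipole bound that is about 17 times weaker~\cite{Sanger}. For that BH we find $\Delta\lesssim0.21$ and $0\le a_1\lesssim2\times10^{-3}$.

Phase tests at positive PN order have had to vary one metric parameter at a time, because different parameters can cancel~\cite{Das24}. Here they cannot, since $s^2$ is a sum of non-negative terms. Let $a_0$, $a_1$ and $b_1$ all be free. Equations~\eqref{eq:dictRZ} and~\eqref{eq:main} give
\begin{equation}
a_0=\frac{|p|^2}{4},\quad b_1=-\frac{|q|^2}{8},\quad a_1=\frac{6|p|^2+|q|^2-\sigma}{24}.
\end{equation}
Thus $a_0+|b_1|=s^2/8$. By Eq.~\eqref{eq:sigma}, we also have $0\le a_1\le(3+\lambda s)s^2/24$ whenever $\lambda s\le3$. With $s\lesssim0.062$, GW230529 gives simultaneously
\begin{align}
&a_0+|b_1|\lesssim4.8\times10^{-4},\qquad a_0\ge0\ge b_1,\nonumber\\
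&0\le a_1\lesssim4.8\times10^{-4}\,(1+0.02\lambda),
\label{eq:joint}
\end{align}
where the second line holds for $\lambda\le48$.

Two qualifications apply to these numbers. First, we use the published two-sided interval for $\delta\varphi_{-2}$, without reweighting it to the physical range $\delta\varphi_{-2}\le0$. That interval comes from varying a single phase coefficient, as in Ref.~\cite{CNY}, whereas a complete theory also changes the higher ones. Reference~\cite{Perkins} found that such terms did not weaken the leading-order bound in the cases it studied.

Second, Eq.~\eqref{eq:bound} concerns one object. It extends to heavier BHs if $a_1$ is universal, as is assumed whenever events are stacked~\cite{CNY,Das26b}, or if it decreases with mass.

The joint result of Ref.~\cite{Das26b} corresponds to $|a_1|\lesssim0.018$ at 90\% credibility if its posterior is Gaussian. Equation~\eqref{eq:bound} is about a hundred times smaller. Newer catalogs~\cite{LVK4,LVK5} can be passed through the 2PN mapping of Ref.~\cite{CNY}, namely $|a_1|=\varphi_4|\delta\varphi_4|/400$, where the GR coefficient $\varphi_4$ lies between 30 and 47. To match Eq.~\eqref{eq:bound}, they would have to measure the fractional deviation $\delta\varphi_4$ to $2\times10^{-3}$ or better.

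\section{X-ray Constraints}
\label{sec:xray}

In this section, we ask how much room these bounds leave for X-ray tests.

In spherical symmetry, the frequencies, energies and stability of circular orbits depend only on $N^2(r)$. The accompanying term $b_1=-3a_1$ affects the photon paths and the proper area of the disk, but not its rotation law or inner edge. We therefore compare directly with published fits, while noting that they were made at $b_1=0$ or $\alpha_{52}=0$.

The innermost stable circular orbit solves
\begin{equation}
rN^2(N^2)''+3N^2(N^2)'-2r[(N^2)']^2=0 .
\end{equation}
For Eq.~\eqref{eq:RZ} with $a_0=0$, and to first order in $a_1$,
\begin{equation}
r_{\rm ISCO}=6M\left(1-\frac{8}{27}a_1\right).
\end{equation}
Equation~\eqref{eq:bound} limits this shift to five parts in $10^5$. The tightest X-ray upper limit in Table~\ref{tab:bounds} is about 80 times larger than Eq.~\eqref{eq:bound}. The ATHENA forecast of Ref.~\cite{CNY} is about 40 times larger.

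X-ray binaries also provide a dipole bound of their own, which involves no neutron star. The orbital decay of A0620--00 limits the coefficient of $v^{-2}$ in Eq.~\eqref{eq:flux} to about $2\times10^{-3}$ at one standard deviation~\cite{Yagi12,Barausse}. Its companion is an ordinary star, so $s^2\lesssim0.04$ and $a_1\lesssim2\times10^{-3}$. This estimate depends on the astrophysical torques in the system. Even so, it suggests that timing an X-ray binary already constrains $a_1$ better than fitting its spectrum.

Finally, let us relax (A2), so that the disk and the BHs need not see the same metric. Suppose that matter couples to $A^2(\phi)g_{\mu\nu}$. Linear and quadratic terms in $\ln A$ produce deformations of lower order than $a_1$, and we do not treat them. A cubic term, $\ln A=\xi_{IJK}\phi^I\phi^J\phi^K/6$, multiplies $N^2$ by $1-\xi(q,q,q)y^3/3$. It changes $r$ only at relative order $y^3$, which affects $N^2$ at order $y^4$. For $p=0$, the disk then sees
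\begin{equation}
24\,a_1=|q|^2-\xi(q,q,q).
\end{equation}
The leading dipole flux is unchanged. If $\|\xi\|$ is the maximum of $|\xi(q,q,q)|$ over unit vectors, Eq.~\eqref{eq:bound} becomes
\begin{equation}
|a_1|\lesssim1.6\times10^{-4}\,(1+0.062\|\xi\|).
\end{equation}
This remains below the X-ray upper limits unless $\|\xi\|\gtrsim10^3$.

\section{Conclusions}
\label{sec:conc}

Parametrized metrics have been regarded as silent about radiation. We have shown that, for the theories in Eq.~\eqref{eq:action}, the leading deformations of a stationary BH measure its charges, through Eq.~\eqref{eq:main}. They therefore imply dipole emission in any binary whose members are deformed differently. This gives a waveform correction with one deformation per body and no assumption about the radiation reaction beyond the action itself. With existing data, it lowers the bound on $a_1$ from about $10^{-2}$ to $1.6\times10^{-4}$.

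The result has definite limits. It does not cover Lorentz violation, nonlocality, infinitely many light fields, screening on the orbital scale, or matter halos around the BH. Like the 2PN test, it measures a far-field coefficient. That coefficient fixes the whole of $g_{tt}$ in the truncated RZ family, but not in general~\cite{Volkel}. We have also not constrained the spin-induced quadrupole, or the deformations that begin at $r^{-6}$, since neither requires a monopole charge.

These limits indicate where X-ray tests are most valuable. Within the class studied here, an angle-averaged $r^{-3}$ deformation is already too small to be seen in a reflection spectrum, unless it is much larger for heavier BHs. Deformations that depend on spin or decay rapidly are not restricted by our argument. Parametrizations that obey Eqs.~\eqref{eq:main} and~\eqref{eq:gap} from the start would direct the fits toward that part of parameter space.

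\end{document}
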